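\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sf}{\mathbb S}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Minimal conformally flat submanifolds\\ with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal conformally flat submanifolds with flat normal bundle of space forms, in every dimension $n\geq 3$ and every codimension. Apart from totally geodesic submanifolds and two kinds of catenoids, examples exist only in Euclidean space and only for $n=3$ or $n=4$. For $n=3$ they are the hypersurfaces of do Rei Filho and Tojeiro. For $n=4$ there is exactly one, up to similarity. It is a new six-fold periodic minimal submanifold of $\R^6$ with isolated singularities, and it is the zero set of a theta series of the lattice $E_6$.
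\end{abstract}

Let $\Q^N(c)$ denote the simply connected space form of curvature $c$. By a theorem of Cartan \cite{ca}, a conformally flat hypersurface of dimension $n\geq4$ of $\Q^{n+1}(c)$ has a principal curvature of multiplicity at least $n-1$. Starting from this fact, Blair \cite{bl} for $c=0$, and do Carmo and Dajczer \cite{dcd} for all $c$, showed that the minimal ones are totally geodesic or \emph{catenoids}, that is, minimal rotation hypersurfaces. Cartan's theorem fails for $n=3$. Do Rei Filho and Tojeiro \cite{rt} proved that a minimal conformally flat hypersurface of $\Q^4(c)$ with three distinct principal curvatures is either a generalized cone over a Clifford torus or, only when $c=0$, a member of an unexpected one-parameter family.

In higher codimension, the submanifolds that behave like hypersurfaces are those with flat normal bundle. The conformally flat ones were studied by Donaldson and Terng \cite{dot} and by Dajczer, Onti and Vlachos \cite{dov}, and they exist in abundance. It is natural to ask which of them are minimal, and in particular whether the hypersurfaces of \cite{rt} begin a series. We answer both questions. These hypersurfaces turn out to have exactly one companion, which we describe first.

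Let $E_6\subset\R^6$ be the root lattice, with roots of squared length $2$, and let $E_6+\varpi$ be one of the two nontrivial cosets of $E_6$ in its dual lattice $E_6^*$. Define the complex-valued function
$$
\Theta(u)=\sum_{v\in E_6+\varpi}(-1)^{3|v|^2/2}\,e^{-\pi|v|^2/(2\sqrt3)}\,e^{2\pi i\<v,u\>},\qquad u\in\R^6,
$$
and set $\Sigma=\Theta^{-1}(0)$. This set is invariant under the Weyl group of $E_6$ and under translations by $E_6^*$.

\begin{theorem}\label{thm:E6}
Outside a discrete set, $\Sigma$ is a nonempty embedded four-dimensional minimal submanifold of $\R^6$ which is conformally flat and has flat normal bundle. After a similarity $\R^6\to\C^3$, it is given away from the poles of Dixon's elliptic functions $\sm$ and $\cm$ by
$$
x_1\bar x_2+x_2\bar x_3+x_3\bar x_1=0,\qquad x_j=\sm(z_j)\,\overline{\cm(z_j)}.
$$
\end{theorem}

The remaining examples are elementary. Replacing the spheres $\Sf^{n-1}$ that foliate a catenoid by minimal Clifford tori $T^{n-1}\subset\Sf^{2n-3}$ gives a minimal submanifold of $\Q^{2n-1}(c)$, which we call a \emph{toroidal catenoid}. We include among these the generalized cones over $T^{n-1}$ in $\Q^{2n-2}(c)$, as well as the Clifford torus $T^n\subset\Sf^{2n-1}$; see Section \ref{sub:tor}.

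A minimal immersion of a connected manifold is real analytic, so it is determined by its restriction to any open subset. We say that it is \emph{of the type of} a given example if one such restriction is congruent to a piece of that example, up to a totally geodesic inclusion. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\Q^N(c)$, $n\geq3$, be a minimal isometric immersion with flat normal bundle of a connected conformally flat manifold. Then $f$ is of the type of one of the following:
\begin{itemize}
\item[(i)] a totally geodesic submanifold;
\item[(ii)] a catenoid in $\Q^{n+1}(c)$;
\item[(iii)] a toroidal catenoid in $\Q^{2n-1}(c)$;
\item[(iv)] for $n=3$ and $c=0$, one of the exceptional hypersurfaces of $\R^4$ found in \cite{rt};
\item[(v)] for $n=4$ and $c=0$, a homothetic copy of $\Sigma\subset\R^6$, which then contains $f(M)$.
\end{itemize}
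\end{theorem}

Recall that a normal vector $\eta$ is a \emph{principal normal} of multiplicity $k>0$ if the tangent vectors $X$ with $\alpha(X,\cdot)=\<X,\cdot\>\eta$ form a $k$-dimensional space, $\alpha$ being the second fundamental form. By Moore \cite{mo2}, $n-2$ is the least codimension in which a conformally flat $M^n$ can be free of multiple principal normals. For $n=3$ this is the situation of \cite{rt}. The next result settles it for all other $n$, with no assumption on the normal bundle. It is a conformal counterpart of Moore's classification \cite{mo1} of the minimal $n$-dimensional submanifolds of constant curvature in $\Q^{2n-1}(c)$.

\begin{corollary}\label{cor:generic}
Let $f\colon M^n\to\Q^{2n-2}(c)$, $n\geq4$, be a connected minimal conformally flat submanifold that, at some point, has no principal normal of multiplicity at least two. Then $f$ is of the type of a generalized cone over a Clifford torus, or else $n=4$, $c=0$ and $f(M)$ lies in a homothetic copy of $\Sigma$.
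\end{corollary}

\begin{corollary}\label{cor:complete}
A complete connected minimal conformally flat submanifold of $\R^N$ with flat normal bundle and dimension $n\geq4$ is an affine subspace, a catenoid, or a toroidal catenoid other than the cone.
\end{corollary}

The hypothesis on the normal bundle cannot be dropped from Theorem \ref{thm:main}, as the Veronese spheres show. We do not treat nonzero parallel mean curvature.

The idea of turning minimality into an overdetermined system of finite type comes from \cite{rt}, and we rely on that paper for hypersurfaces of dimension three. The functions $b_i$ used below arise from Moore's flat bilinear form \cite{mo2}; for $n=3$ they are, up to sign, the inverse metric coefficients of Hertrich-Jeromin's Guichard net \cite{hj}. The closest known relative of $\Sigma$ is Tkachev's periodic minimal hypersurface of $\R^4$ with Clifford cone singularities \cite{tk}, which involves the lemniscatic sine and a theta series of $D_4$; see also \cite{ht}. Our check that $\Sigma$ is minimal is a variant of the argument of Baird and Eells \cite{be} for fibres of harmonic morphisms.

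\section{Preliminaries}

In this section we derive the structure equations, characterize toroidal catenoids, and express $\Theta$ through elliptic functions.

\subsection{The structure equations}

Let $f$ be as in Theorem \ref{thm:main}. Since only the type of $f$ is in question, we shrink $M$ whenever convenient. In particular, each of the finitely many functions considered is assumed to vanish either identically or nowhere.

Choose an orthonormal frame $e_i$, with dual frame $\theta_i$, such that $\alpha(e_i,e_j)=\delta_{ij}\eta_i$. Then $\sum_i\eta_i=0$. This frame also diagonalizes the Schouten tensor, with eigenvalues $S_i$. Conformal flatness implies that this tensor satisfies the Codazzi equation and that
$$K_{ij}=c+\<\eta_i,\eta_j\>=S_i+S_j,\qquad i\neq j,$$
where $K_{ij}$ is the sectional curvature. Set
$$
b_i=|\eta_i|^2+c-2S_i,\qquad \beta=\sum_ib_i,\qquad s_{ij}=b_i+b_j,
$$
$$
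p_i=-\frac{e_i(\beta)}{2n},\qquad q_i=e_i(p_i),\qquad \kappa_{ji}=\<\nabla_{e_i}e_j,e_i\>.
$$

\begin{proposition}\label{prop:str}
For all $i,j$,
\begin{equation}\label{gram}
\<\eta_i,\eta_j\>=b_i\delta_{ij}-\frac{b_i+b_j}{n}+\frac{\beta}{n^2}.
\end{equation}
For $i\neq j$ we have $s_{ij}=|\eta_i-\eta_j|^2$ and
\begin{equation}\label{cod}
\nabla^\perp_{e_j}\eta_i=\kappa_{ji}(\eta_j-\eta_i),\qquad e_j(b_i)=-2b_i\kappa_{ji},\qquad s_{ij}\kappa_{ji}=p_j.
\end{equation}
If $b_i=0$ then $p_i=0$. If $\eta_i\neq\eta_j$, then $\<\nabla_{e_k}e_i,e_j\>=0$ for $k\neq i,j$, and
\begin{equation}\tag{$G_{ij}$}
q_i+q_j+\frac{A_{ij}p_i^2+A_{ji}p_j^2}{s_{ij}}+\sum_{k\neq i,j}\frac{s_{ij}\,p_k^2}{s_{ik}s_{jk}}
=s_{ij}\Big(\frac{s_{ij}}n-\frac{\beta}{n^2}-c\Big).
\end{equation}
Here $A_{ij}=5+2\sum_{k\neq i,j}b_i/s_{ik}$, and terms with a vanishing factor $p_l$ are omitted.
\end{proposition}

\begin{proof}
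By definition,
\begin{equation}\label{ip}
\<\eta_i,\eta_j\>=S_i+S_j-c+b_i\delta_{ij}.
\end{equation}
Summing over $j$, and then over $i$, gives $S_i=c/2-b_i/n+\beta/(2n^2)$. This proves \eqref{gram} and the formula for $s_{ij}$.

The Codazzi equations give the first formula in \eqref{cod}, as well as $e_j(S_i)=\kappa_{ji}(S_j-S_i)$. Differentiating the definition of $b_i$ and using \eqref{ip} gives the second formula. Inserting the value of $S_i$ in the equation for $e_j(S_i)$ then gives the third.

Suppose $b_i=0$. If some other $b_j$ vanishes, then $p_i=s_{ij}\kappa_{ij}=0$. Otherwise $-2np_i=\sum_{j\neq i}e_i(b_j)=-2(n-1)p_i$, and again $p_i=0$.

The next step is the holonomicity proved in \cite{dov} for $n\geq4$. Put $\xi_i=(\eta_i,S_i)$. By the Codazzi equations, $\<\nabla_{e_k}e_i,e_j\>(\xi_i-\xi_j)$ is symmetric in the distinct indices $i,j,k$. If it is nonzero, then $\xi_i,\xi_j,\xi_k$ are distinct and collinear. Hence $\sum t_l\xi_l=0$ and $\sum t_l=0$ for nonzero numbers $t_i,t_j,t_k$. Taking inner products with $\eta_l$ and using \eqref{ip} gives $b_i=b_j=b_k=0$. But then $\xi_i=\xi_j$, a contradiction.

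For $\eta_i\neq\eta_j$ we therefore have the usual formula
$$
-K_{ij}=e_i(\kappa_{ij})+e_j(\kappa_{ji})+\kappa_{ij}^2+\kappa_{ji}^2+\sum_{k\neq i,j}\kappa_{ki}\kappa_{kj}.
$$
If $\eta_j$ is a multiple principal normal, the connection inside its eigenspace does not contribute, because $\kappa_{li}=0$ whenever $b_l=0$. Finally,
$$e_i(s_{ij})=e_i(\beta)-\sum_{k\neq i,j}e_i(b_k)=-(A_{ij}-1)p_i,$$
and $(G_{ij})$ follows from \eqref{gram} and \eqref{cod}.
\end{proof}

We record two consequences. First, since $s_{ij}\geq0$, at most one $b_i$ is negative. Second, by \eqref{cod} and $\sum_i\eta_i=0$, the first normal bundle $\mathrm{span}\{\eta_i\}$ is parallel. The codimension therefore reduces to its rank, which is at most $n-1$ (see \cite{dt}).

\subsection{Toroidal catenoids}\label{sub:tor}

Let $g\colon\R^{n-1}\to\Sf^{2n-3}\subset\R^{2n-2}$ parametrize the product of $n-1$ circles of equal radii. Regard $\Q^{2n-1}(c)$ in the standard way as a subset of $\R^{2n-2}\times W$. Here $W$ is a line, a Euclidean plane or a Lorentzian plane according as $c=0$, $c>0$ or $c<0$. For a unit speed curve $(r(t),h(t))$ in $\Q^2(c)\subset\R\times W$ with $r>0$, put
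\begin{equation}\label{tor}
f(t,x)=(r(t)g(x),h(t)).
\end{equation}
The induced metric $dt^2+r^2|dx|^2$ is conformally flat.

The normal space is the sum of the normal space of $g$ and the normal line of the curve. The latter has a shape operator of the form $\mathrm{diag}(k,\lambda,\dots,\lambda)$, the same as that of the rotation hypersurface of $\Q^{n+1}(c)$ with this profile. Thus the normal bundle is flat. Since $g$ is minimal, $f$ is minimal exactly when that hypersurface is, and in this case we call $f$ a toroidal catenoid. Its first normal spaces have dimension $n-1$ unless $k=\lambda=0$. If this happens identically, $f$ is a generalized cone over $g$ in a totally geodesic $\Q^{2n-2}(c)$.

\begin{lemma}\label{le:tor}
If $b_2=\dots=b_n=b\neq0$ and $p_2=\dots=p_n=0$, then $f$ is of type (iii).
\end{lemma}

\begin{proof}
We may take $N=2n-1$ and view $f$ as a map into the flat space containing $\Q^N(c)$. Let $i,j\geq2$ be distinct and put $\kappa=\kappa_{1i}$, which does not depend on $i$. Then
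$$de_i=\theta_i\nu_i,\qquad \nu_i=\eta_i-\kappa e_1-cf.$$
Since $K_{ij}=-\kappa^2$, we have $\<\nu_i,\nu_j\>=0$, and hence $|\nu_i|^2=\<\eta_i,\eta_i-\eta_j\>=b$.

By \eqref{cod} there are coordinates with $dt=\theta_1$ and $dx_i=\sqrt b\,\theta_i$. It follows that $e_i$ and $\nu_i/\sqrt b$ depend on $x_i$ alone. Also by \eqref{cod}, $\nu_i-\nu_j=\eta_i-\eta_j$ is parallel in the normal connection along $e_i$, so $e_i(\nu_i)=-be_i$. Thus the pair $(e_i,\nu_i/\sqrt b)$ rotates with unit speed in a fixed plane $V_i$, and these planes are mutually orthogonal.

The map $h=f+\sum_i\nu_i/b$ depends only on $t$, and $h'=e_1+\kappa\sum_i\nu_i/b$ is orthogonal to all the $V_i$. The same holds for $h$ itself if $c\neq0$, and after a translation if $c=0$. Hence $f$ has the form \eqref{tor} with $r^2=(n-1)/b$.
\end{proof}

\subsection{Dixon's functions and the theta series}

Dixon's functions \cite{di} are defined by
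$$\sm'=\cm^2,\qquad \cm'=-\sm^2,\qquad \sm(0)=0,\qquad \cm(0)=1,$$
and they satisfy $\sm^3+\cm^3=1$. Let $\Lambda=\Z[e^{2\pi i/3}]$ and $K=\int_0^1(1-t^3)^{-2/3}dt$. Both functions are elliptic with period lattice $3K\Lambda$. The zeros of $\sm$, the zeros of $\cm$ and the poles of both are simple, and form the cosets of $0$, $K$ and $-K$ modulo $i\sqrt3K\Lambda$, respectively. We write
$$x=\sm\,\overline{\cm},\qquad y=\bar x,\qquad F(z_1,z_2,z_3)=x_1y_2+x_2y_3+x_3y_1,$$
where $x_j=x(z_j)$ and $y_j=y(z_j)$.

Let $\sigma$ be the Weierstrass sigma function of $\Lambda$, and put $\gamma=2\pi/\sqrt3$ and $a=i/\sqrt3$. The operators
$$T_b\phi(\zeta)=e^{\gamma\bar b\zeta-\gamma|b|^2/2}\phi(\zeta-b)$$
satisfy $T_bT_{b'}=e^{i\gamma\im(\bar bb')}T_{b+b'}$. The quasi-periodicity of $\sigma$ reads $T_\lambda\sigma=(-1)^{|\lambda|^2}\sigma$ for $\lambda\in\Lambda$. For $b\in\{0,\pm a\}$ define
$$\vartheta_b(\zeta)=T_b\sigma(\zeta)\,\overline{T_{-b}\sigma(\zeta)}\,e^{-\gamma|\zeta|^2}.$$

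\begin{proposition}\label{prop:theta}
Put $z_j=-i\sqrt3K\zeta_j-K$. Then $x(z_j)$ is a constant multiple of $\vartheta_a(\zeta_j)/\vartheta_0(\zeta_j)$. For a suitable identification $\R^6=\C^3$ and $u=-i\sqrt{2/3}\,\zeta$, the function $\Theta(u)$ is a nonzero constant multiple of
$$\sum_{j\bmod 3}\vartheta_a(\zeta_j)\vartheta_{-a}(\zeta_{j+1})\vartheta_0(\zeta_{j+2}),$$
and hence of $\vartheta_0(\zeta_1)\vartheta_0(\zeta_2)\vartheta_0(\zeta_3)F(z)$.
\end{proposition}

\begin{proof}
The functions $T_a\sigma/\sigma$ and $T_{-a}\sigma/\sigma$ have periodic modulus, and they have the same divisors as $\sm(z)$ and $\cm(z)$, respectively. Liouville's theorem gives the first assertion.

Next we expand $\vartheta_b$, by the computation that is classical for $b=0$. Translation by $\lambda\in\Lambda$ multiplies $\vartheta_b$ by $e^{4i\gamma\im(\bar b\lambda)}$. So $\vartheta_b$ is a Fourier series in the characters $\chi_m=e^{\gamma(\bar m\zeta-m\bar\zeta)}$ with $m=\lambda+2b$, $\lambda\in\Lambda$.

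The coefficient of $\chi_m$ is the mean of $\vartheta_b\bar\chi_m$, a periodic function that is entire in $(\zeta,\bar\zeta)$. As $\zeta$-derivatives have mean zero, we may replace $\zeta$ by $\zeta+m$ while keeping $\bar\zeta$ fixed. The function becomes
$$
e^{-\gamma|m|^2/2}\,T_{-m}T_b\sigma\;\overline{T_{-b}\sigma}\,e^{-\gamma|\zeta|^2}.
$$
Now $T_{-m}T_b\sigma=T_{-b}T_{-\lambda}\sigma=(-1)^{|\lambda|^2}T_{-b}\sigma$, and $|\lambda|^2\equiv3|m|^2\pmod 2$. Moreover, $|T_{-b}\sigma|^2e^{-\gamma|\zeta|^2}=\vartheta_0(\zeta+b)$. Hence, with a constant independent of $b$,
$$\vartheta_b=\mathrm{const}\sum_{m\in\Lambda+2b}(-1)^{3|m|^2}e^{-\pi|m|^2/\sqrt3}\chi_m.$$

The frequencies in the cyclic sum of the statement run over the coset $(-a,a,0)+\Gamma$, where $\Gamma=\Lambda^3+\Z(a,a,a)$. The lattice $\sqrt2\,\Gamma$ is $E_6$, in its standard presentation as $A_2^3$ with one glue vector \cite{cs}. The vector $\sqrt2(-a,a,0)$ lies in $E_6^*\setminus E_6$. Setting $v=\sqrt2\,m$ completes the proof.
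\end{proof}

\section{Proof of Theorem \ref{thm:E6}}

We work in the coordinates $z_j$, with the metric $2\sum|dz_j|^2$ extended complex bilinearly. Indices are taken modulo $3$. On one factor $\C$ put $X=\nabla x$ and $Y=\nabla y$, and let $J$ be the trace-free endomorphism associated with the quadratic form $-4\,\mathrm{Re}(\sm\cm\,dz^2)$. The differential equations of $\sm$ and $\cm$ give
\begin{equation}\label{dixon}
\begin{gathered}
\<X,X\>=-2xy^2,\qquad \<Y,Y\>=-2x^2y,\qquad \<X,Y\>=k:=1-x^3-y^3,\\
\Hess x=-y^2I+xJ,\qquad \Hess y=-x^2I+yJ,\\
J^2=4xyI,\qquad JX=-2yY,\qquad JY=-2xX.
\end{gathered}
\end{equation}
Set
$$
P_j=x_{j+1}y_{j-1},\qquad d_j=x_j^2x_{j-1}+y_j^2y_{j+1},
$$
$$
d=d_1+d_2+d_3,\qquad \mu=1+x_1x_2x_3+y_1y_2y_3.
$$
Thus $F=P_1+P_2+P_3$. The gradient $G=\nabla F$ has components $G_j=y_{j+1}X_j+x_{j-1}Y_j$. On $\Sigma$, the Hessian $H$ of $F$ has blocks
$$H_{jj}=-d_jI-P_jJ_j,\qquad H_{j,j+1}=X_j\otimes Y_{j+1},\qquad H_{j+1,j}=Y_{j+1}\otimes X_j.$$
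Expanding with \eqref{dixon}, we find
\begin{equation}\label{null}
\<G,G\>=2(\mu\bar F-d\,F),\qquad \tr H=-2d.
\end{equation}

\begin{lemma}\label{le:reg}
The map $\Theta\colon\R^6\to\C$ has rank two on $\Sigma$ outside a discrete set. The points at which no $z_j$ is a pole, $\mu\neq0$, and each pair $X_j,Y_j$ is linearly independent, are dense in this regular part.
\end{lemma}

\begin{proof}
Suppose first that no $z_j$ is a pole. By \eqref{null}, $G$ is null on $\Sigma$, so the rank is two unless $G=0$. The equation $G_j=0$ means that either $x_{j+1}=x_{j-1}=0$, or else
$$|\sm z_j|=|\cm z_j|\quad\mbox{and}\quad y_{j+1}\cm z_j=x_{j-1}\sm z_j.$$
In the latter case $x_j\neq0$. Hence, if $G=0$, then either all the $x_j$ vanish or the latter case holds for every $j$.

In the second situation the $|x_j|$ are equal, and the unit numbers $u_j=\sm z_j/\cm z_j=x_j/|x_j|$ have product one. The numbers $u_j\bar u_{j+1}$ have sum zero and product one, so they are the cube roots of unity. Hence $u_j^9=1$. Both situations occur only on discrete sets.

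By Proposition \ref{prop:theta}, $\Theta\neq0$ if exactly two of the $z_j$ are poles. The points with three poles form a discrete set. Suppose that only $z_1$ is a pole. There $x_1/|x_1|$ has a limit $A$ with $A^3=-1$. On the $4$-plane where $z_1$ is fixed, $\Theta$ is a nonvanishing multiple of $Ay_2+\bar Ax_3$. The gradient of the latter function is nonzero, and its square $-2(A^2x_2^2y_2+\bar A^2x_3y_3^2)$ vanishes where the function does. So $\Theta$ has rank two at these points, and they form only a surface in $\Sigma$.

Finally, the map $x$ has discrete fibres, because $x^3=t(1-\bar t)$ for $t=\sm^3$. Therefore $(x_1,x_2,x_3)$ maps any open subset of the regular part onto a set with interior points in the four-dimensional cone
$$\mathcal C=\Big\{x\in\C^3:\ \sum x_j\bar x_{j+1}=0\Big\}.$$
The polynomial $\mu\prod_j(k_j^2-4x_j^3y_j^3)$ equals $1$ at the vertex, so it vanishes on no open subset of $\mathcal C$. Up to sign, its last three factors are the Gram determinants of the pairs $X_j,Y_j$.
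\end{proof}

Conformal flatness will follow from the next identity.

\begin{lemma}\label{le:id}
Let $U$ be the vector with components
$$U_j=(x_{j+1}^2+x_jx_{j-1})X_j+(y_{j-1}^2+y_jy_{j+1})Y_j,$$
and let $\nu=\bar d+\sum_jP_j\bar P_{j+1}\bar P_{j-1}$. At the points of the dense set in Lemma \ref{le:reg},
$$E:=H^2-\mu\bar H+G\otimes U+U\otimes G=\nu I.$$
\end{lemma}

\begin{proof}
By cyclic symmetry it suffices to compute the blocks $E_{12}$ and $E_{11}$. We have $\bar H_{12}=Y_1\otimes X_2$ and
$$
(H^2)_{12}=-(d_1+d_2)X_1\otimes Y_2+2P_1y_1Y_1\otimes Y_2+2P_2x_2X_1\otimes X_2+k_3Y_1\otimes X_2.
$$
Adding the remaining terms, the coefficients of $X_1\otimes Y_2$ and $Y_1\otimes X_2$ cancel, and
$$E_{12}=(x_2F+x_3\bar F)X_1\otimes X_2+(y_1F+y_3\bar F)Y_1\otimes Y_2=0.$$

Next, with $e=\bar d_2+\bar d_3$,
\begin{align*}
E_{11}={}&(d_1^2+4x_1y_1P_1^2+\mu\bar d_1)I+(2d_1P_1+\mu\bar P_1)J_1\\
&+2\bar P_1(x_1X_1\otimes X_1+y_1Y_1\otimes Y_1)+e(X_1\otimes Y_1+Y_1\otimes X_1).
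\end{align*}
By \eqref{dixon}, $E_{11}X_1=\phi X_1-2y_1\psi Y_1$, where
\begin{align*}
\psi&=2d_1P_1+(\mu-k_1)\bar P_1+x_1y_1e\\
&=x_1x_3(x_1F+x_2\bar F)+y_1y_2(y_1F+y_3\bar F)=0,\\
\phi&=d_1^2+4x_1y_1P_1^2+\mu\bar d_1-4x_1^2y_1^2\bar P_1+ek_1.
\end{align*}
The terms of degree three in $\phi$ add up to $\bar d$, and those of bidegrees $(6,0)$ and $(0,6)$ in $(x,y)$ cancel. Those of bidegree $(3,3)$ are
$$x_1y_1\big(4P_1^2+P_1(P_2+P_3)-(P_2+P_3)^2\big)-P_2\bar P_3^2-P_3\bar P_2^2.$$
Using $x_1y_1P_1=\bar P_2\bar P_3$ and $\sum P_j=\sum\bar P_j=0$, this becomes $\sum_jP_j\bar P_{j+1}\bar P_{j-1}$. Hence $E_{11}X_1=\nu X_1$.

Exchanging $x$ with $y$, and the index $2$ with $3$, preserves $F$, $\bar F$, $E_{11}$ and $\nu$. So also $E_{11}Y_1=\nu Y_1$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:E6}.}
Near $z=0$ we have $F=\sum z_j\bar z_{j+1}+O(|z|^5)$. In the unitary coordinates that diagonalize the cyclic shift, the cone $\mathcal C$ is the set where the three coordinates have equal moduli. It is thus the cone over the Clifford torus $T^3$, and it is cut out transversally away from the vertex. Hence the dilations of $\Sigma$ about $0$ converge smoothly to $\mathcal C$ away from $0$. In particular, the regular part of $\Sigma$ is nonempty.

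By continuity it suffices to work at the points of the dense set in Lemma \ref{le:reg}. There the null vectors $G,\bar G$ span the complexified normal plane. Let $\pi$ be the orthogonal projection onto the tangent space and put $h=\pi H\pi$. The map $\xi\mapsto-\<\xi,G\>$ is a similarity of the normal plane onto $\C$, and it carries $\alpha$ to $h$.

Differentiating \eqref{null} gives $HG=\mu\bar G-d\,G$ on $\Sigma$. The trace of $H$ on the normal plane is therefore
$$2\<HG,\bar G\>/\<G,\bar G\>=-2d=\tr H.$$
So $\tr h=0$, and $\Sigma$ is minimal.

Since $HG$ is normal, $\pi H^2\pi=h^2$. Lemma \ref{le:id} then gives
$$h^2=\mu\bar h+\nu I$$
on the tangent space. As $\mu\neq0$, the operators $h$ and $\bar h$ commute, that is, the normal bundle is flat.

The eigenvalues $\lambda_i$ of $h$ represent the $\eta_i$ and satisfy $\lambda_i^2-\lambda_j^2=\mu(\bar\lambda_i-\bar\lambda_j)$. For distinct $i,j,k,l$ we have $\lambda_i+\lambda_j=-(\lambda_k+\lambda_l)$. Hence
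$$(\bar\lambda_i-\bar\lambda_j)(\lambda_k-\lambda_l)+(\lambda_i-\lambda_j)(\bar\lambda_k-\bar\lambda_l)=0.$$
This says that $\<\eta_i-\eta_j,\eta_k-\eta_l\>=0$, or $K_{ik}+K_{jl}=K_{il}+K_{jk}$. Since the curvature operator is diagonal in the basis $e_i\wedge e_j$, the Weyl tensor vanishes.\qed

\begin{lemma}\label{le:new}
Near $z=0$, the submanifold $\Sigma$ is not of type (i), (ii) or (iii).
\end{lemma}

\begin{proof}
A small punctured neighbourhood of $0$ in $\Sigma$ is connected, and its first normal spaces have dimension two, as do those of $\mathcal C$. So it could only be of the type of a cone over a Clifford torus. By analyticity it would lie in that cone, which would have to be its tangent cone $\mathcal C$, and $F$ would vanish on $\mathcal C$. But for real $t$ we have $x(t)=t-t^4/2+\cdots$. Along the ray $(2t,2t,-t)$ of $\mathcal C$ this gives $F=-18t^5+\cdots\neq0$.
\end{proof}

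\section{The proofs of Theorem \ref{thm:main} and its corollaries}

Throughout, $f$ is as in Theorem \ref{thm:main}. We call an index $i$ \emph{active} if $p_i\neq0$.

\begin{lemma}\label{le:zero}
If some $b_l$ vanishes, then $f$ is of type (i) or (ii).
\end{lemma}

\begin{proof}
Every $b_i=s_{il}$ is nonnegative. Suppose that $b_i,b_j>0$ with $i\neq j$, and form $(G_{il})+(G_{jl})-(G_{ij})$. The $q$'s cancel, since $q_l=0$. Using $A_{il}=A_{ij}-2b_j/s_{ij}$ we obtain
$$
\frac{(A_{ij}-1)b_j}{b_is_{ij}}\,p_i^2+\frac{(A_{ji}-1)b_i}{b_js_{ij}}\,p_j^2+\sum_{k\neq i,j;\ b_k\neq0}\frac{2b_ib_j}{b_ks_{ik}s_{jk}}\,p_k^2=-\frac{2b_ib_j}{n}.
$$
The left side is nonnegative, which is a contradiction.

So at most one $b_i$ is nonzero, and at least $n-1$ of the $\eta_i$ coincide. Either $f$ is totally geodesic, or it reduces to a minimal hypersurface with a nonzero principal curvature of multiplicity $n-1$. Such a hypersurface is a catenoid by \cite{dcd}.
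\end{proof}

From now on all the $b_i$ are nonzero, so $s_{ij}>0$ for $i\neq j$. By \eqref{cod},
\begin{equation}\label{db}
e_j(b_i)=-\frac{2b_ip_j}{s_{ij}}\quad(i\neq j),\qquad e_j(b_j)=-2p_j\Big(1+\sum_{i\neq j}\frac{b_j}{s_{ij}}\Big).
\end{equation}
If $b_j=b_l$ for some $l\neq j$, then $b_j>0$, and comparing $e_j(b_j)$ with $e_j(b_l)=-p_j$ gives $p_j=0$. Hence
\begin{equation}\label{simple}
\mbox{if $j$ is active, then $b_j\neq b_l$ for all $l\neq j$.}
\end{equation}

\begin{lemma}\label{le:one}
If at most one index is active, then $f$ is of type (iii).
\end{lemma}

\begin{proof}
Let $p_2=\dots=p_n=0$ and $C=c+\beta/n^2$. For distinct $i,j\geq2$, equation $(G_{ij})$ reads
\begin{equation}\label{one}
\frac{p_1^2}{s_{1i}s_{1j}}=\frac{s_{ij}}n-C.
\end{equation}
If $n\geq4$, subtracting the equations for $(i,j)$ and $(i,k)$ gives
$$(b_j-b_k)\Big(\frac1n+\frac{p_1^2}{s_{1i}s_{1j}s_{1k}}\Big)=0,$$
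so $b_2=\dots=b_n$.

Let $n=3$ and suppose that $b_2\neq b_3$. Dividing $(G_{12})-(G_{13})$ by $b_2-b_3$ gives
$$-\frac{5p_1^2}{s_{12}s_{13}}=\frac{s_{12}+s_{13}}3-C.$$
Together with \eqref{one}, this yields $9p_1^2=-b_1s_{12}s_{13}$ and $2(b_2+b_3)=9c$. The first relation shows that $p_1\neq0$ and $b_1<0$, so $b_2,b_3>0$. Then $e_1(b_2+b_3)\neq0$ by \eqref{db}, which contradicts the second relation.

In all cases Lemma \ref{le:tor} applies.
\end{proof}

For distinct $i,j,k$, the vanishing of the off-diagonal curvature terms gives Lam\'e's equation
\begin{equation}\label{lame}
e_k(\kappa_{ji})=\kappa_{ki}(\kappa_{jk}-\kappa_{ji}).
\end{equation}
By \eqref{cod} and \eqref{db} this is equivalent to
\begin{equation}\label{dp}
e_k(p_j)=\frac{p_jp_k}{s_{jk}}\Big(\frac{4b_i^2}{s_{ij}s_{ik}}-3\Big).
\end{equation}

\begin{lemma}\label{le:two}
If $1$ and $2$ are active, then $\sum_i1/b_i=0$. If also $n\geq5$, then $b_3=\dots=b_n$.
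\end{lemma}

\begin{proof}
By \eqref{db}, the function $\tau=\sum_i1/b_i$ satisfies $e_j(\tau)=2p_j\tau/b_j$. Suppose that $\tau\neq0$. Apply $[e_2,e_1]=\kappa_{12}e_2-\kappa_{21}e_1$ to $\log|\tau|$ and use \eqref{dp}. This gives
$$\frac{b_3^2\,p_1p_2}{s_{12}s_{13}s_{23}}\Big(\frac1{b_1}-\frac1{b_2}\Big)=0,$$
contrary to \eqref{simple}. Hence $\tau=0$.

By \eqref{dp}, the quantity $s_{1i}s_{2i}/b_i^2$ does not depend on $i\geq3$. For $i,l\geq3$ this means that
$$\Big(\frac1{b_i}-\frac1{b_l}\Big)\Big(\frac1{b_1}+\frac1{b_2}+\frac1{b_i}+\frac1{b_l}\Big)=0.$$
If $n\geq5$ and $b_i\neq b_l$, then the numbers $1/b_k$ sum to zero both over $\{1,2,i,l\}$ and over its nonempty complement. This is impossible, since at most one of them is negative.
\end{proof}

\begin{lemma}\label{le:block}
If $n\geq4$ and $b_3=\dots=b_n$, then $1$ and $2$ are not both active.
\end{lemma}

\begin{proof}
Suppose that they are, and write $a=b_1$, $b=b_2$, $d=b_3>0$ and $s=a+b$. By \eqref{simple}, $p_i=0$ for $i\geq3$. By Lemma \ref{le:two}, $d=-(n-2)ab/s$, so we may assume that $a<0<b$.

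Put $R_i=\kappa_{i3}^2>0$ for $i=1,2$. The equation $(G_{34})$ and the combination $(G_{13})+(G_{23})-(G_{12})-(G_{34})$ become
\begin{gather*}
R_1+R_2=\frac{(n+2)d-s}{n^2}-c,\\
(b-d)(na+2d)R_1+(a-d)(nb+2d)R_2=-\frac sn(a-d)(b-d).
\end{gather*}
Solving, and using the identity $b(na+2d-s)=(a-b)(b-d)$, we obtain
\begin{equation}\label{R2}
R_2=-\frac{(b-d)^2}{n^2b}+c\,\frac{(b-d)(na+2d)}{(n+2)\,d\,(a-b)}.
\end{equation}
Since $R_2>0$, it follows that $c\neq0$.

The functions $a,b$ are functionally independent. Indeed, $e_i(\beta)=-2np_i$ and $e_i(d)=-2dp_i/s_{i3}$ for $i=1,2$, and $s_{13}\neq s_{23}$. By \eqref{db}, $e_1$ acts on functions of $(a,b)$ as $-2p_1D$, where
$$D=\Big(1+\frac as+\frac{(n-2)s}{a-(n-3)b}\Big)\partial_a+\frac bs\,\partial_b.$$
Equation \eqref{lame} for $e_1(\kappa_{23})$ therefore gives the following identity between rational functions of $(a,b)$:
$$DR_2=\frac{(a-d)\,R_2}{a\,(a-(n-3)b)}.$$

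Since $c\neq0$, the function \eqref{R2} has a pole of order exactly one along the line $a=b$. If $n\geq5$, then $D(a-b)=n/(4-n)\neq0$ on this line. The left side then has a pole of order two, and the right side one of order at most one. If $n=4$, then $D(a-b)$ has a simple pole, and the orders are three and at most two. Both cases are contradictory.
\end{proof}

It remains to study dimension four, where the overdetermined system turns out to be compatible. Let
$$\Omega=(-\infty,-1)\times(-1,1)^3.$$
For $w\in\Omega$ there is a unique $\ell>-w_1$ with
$$\sum_{j=2}^4\sqrt{\frac{w_1+\ell}{w_j+\ell}}=1.$$
It depends analytically on $w$, because the left side increases from $0$ to $3$ with positive derivative. Define
\begin{equation}\label{model}
\begin{gathered}
\rho_1=-\sqrt{w_1+\ell},\qquad \rho_j=\sqrt{w_j+\ell}\quad(j\geq2),\qquad b_i=\Big(\sum_k\rho_k\Big)^{1/3}\rho_i,\\
ds^2=\sum_{i=1}^4\frac{dw_i^2}{9b_i(1-w_i^2)}.
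\end{gathered}
\end{equation}

\begin{proposition}\label{prop:four}
Suppose that $n=4$, that the $b_i$ are nonzero and distinct, and that at least two indices are active. Then $c=0$. After a homothety and a reordering of the indices, there are local coordinates $w\colon M\to\Omega$ in which each $e_i$ is tangent to the $w_i$-curves, and the metric and the $b_i$ are given by \eqref{model}.
\end{proposition}

\begin{proof}
Let $\varepsilon_k$ be the second elementary symmetric function of the three $b_i$ with $i\neq k$. The relation $\sum1/b_i=0$ gives
\begin{equation}\label{alg}
\prod_{j\neq i}s_{ij}=\beta b_i^2,\qquad \frac{b_i^2}{s_{ik}}=\frac{b_i^2+\varepsilon_k}{\beta}\quad(i\neq k).
\end{equation}
Write $s=s_{12}$ and $s'=s_{34}$, so that $\beta=s+s'>0$. Then $(G_{12})$ becomes
\begin{equation}\label{G4}
q_1+q_2+\sum_{i=1,2}\Big(\frac5s+\frac4\beta+\frac{2s'}{\beta b_i}\Big)p_i^2+\frac{ss'}{\beta}\sum_{k=3,4}\frac{p_k^2}{b_k^2}=\frac{s^2}4-\frac{\beta s}{16}-cs.
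\end{equation}

\emph{Step 1: the algebraic constraints.} Add $(G_{12})$ and $(G_{34})$, and replace $1/s_{ij}$ by $s_{ik}s_{il}/(\beta b_i^2)$. Then discard the terms that do not depend on the partition $\{12|34\}$. With $t_i=8p_i^2/(\beta b_i^2)$, we find that
\begin{equation}\label{W}
b_1b_2(t_3+t_4-2t_1-2t_2-1)+b_3b_4(t_1+t_2-2t_3-2t_4-1)
\end{equation}
has the same value for the three partitions of $\{1,2,3,4\}$ into pairs.

These are two independent linear equations for $t$. To see this, use the variables $r_i=\frac12\sum_kt_k-3t_i$, in which the linear part of \eqref{W} is $b_1b_2(r_1+r_2)+b_3b_4(r_3+r_4)$. At $r=(1/b_1,1/b_2,0,0)$ its three values are $(s_{12},s_{34},s_{34})$, and similarly for the other pairs. Since the $b_i$ are distinct, at most one of the differences $s_{12}-s_{34}$, $s_{13}-s_{24}$, $s_{14}-s_{23}$ vanishes. This proves the independence.

The expression \eqref{W} vanishes for $t_i=-b_i/(2\beta)$. Its linear part equals $-3\beta$ for $t_i=1/b_i$. For $t_i=1/b_i^3$ it equals $3\sigma_2\sigma_3/\sigma_4$, where the $\sigma_m$ are the elementary symmetric functions of the $1/b_i$. All these values are independent of the partition, so we have found all solutions. Thus there are smooth functions $L$ and $I$ such that
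\begin{equation}\label{p2}
16\,b_ip_i^2=\beta(I-w_i^2),\qquad\mbox{where}\quad w_i=\frac{b_i^2-L}{\sqrt\beta}.
\end{equation}

\emph{Step 2: separation of variables.} By \eqref{alg}, equation \eqref{dp} reads
$$e_k(p_j)=p_jp_k\Big(\frac1{s_{jk}}-\frac4\beta\Big).$$
Hence $e_k(b_jp_j^2/\beta)=0$, that is, $e_k(I)=2w_je_k(w_j)$ for all $j\neq k$. On the other hand, \eqref{db} and \eqref{alg} give
$$e_k(b_i^2)=-\frac{4p_k}\beta(b_i^2+\varepsilon_k)-12\,\delta_{ik}\,p_kb_k,$$
so $e_k(w_j)$ is independent of $j\neq k$. The $w_j$ are distinct. Therefore $I$ is constant and
\begin{equation}\label{dw}
dw_k=-\frac{12\,p_kb_k}{\sqrt\beta}\,\theta_k.
\end{equation}

\emph{Step 3: the remaining equations.} For every $k$ put
$$\hat q_k=\Big(\frac3{b_k}-\frac3\beta+\frac{\varepsilon_k}{\beta b_k^2}\Big)p_k^2+\frac34(b_k^2-L).$$
Differentiating \eqref{p2} along $e_k$ shows that $q_k=\hat q_k$ if $k$ is active.

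Replace $q_1,q_2$ by $\hat q_1,\hat q_2$ in the left side of \eqref{G4}. The result is $\mathcal L(p^2)+\frac34(b_1^2+b_2^2-2L)$, where for a vector $v\in\R^4$
$$
\mathcal L(v)=\sum_{i=1,2}\Big(\frac5s+\frac1\beta+\frac{3\beta+2s'}{\beta b_i}+\frac{s'b_{3-i}^2}{\beta sb_i^2}\Big)v_i+\frac{ss'}\beta\sum_{k=3,4}\frac{v_k}{b_k^2}.
$$
Here we used $\varepsilon_1=s'b_2^2/s$ and $\varepsilon_2=s'b_1^2/s$, which follow from \eqref{alg}. The relation $\sum1/b_i=0$ allows us to write $b_1b_2=ms$ and $b_3b_4=-ms'$. Expressing power sums in terms of $s,s',m$ gives
$$\mathcal L(b^{-1})=0,\qquad \mathcal L(b)=12,\qquad \mathcal L(b^3)=8s^2+\beta s-24ms.$$
By \eqref{p2}, $16p_i^2=-b_i^3+2Lb_i+(\beta I-L^2)b_i^{-1}$. The result is therefore $s^2/4-\beta s/16$. The same holds for every pair of indices, so $(G_{ij})$ is equivalent to
$$(q_i-\hat q_i)+(q_j-\hat q_j)=-c\,s_{ij}.$$

Taking two active indices gives $c=0$, and then $q_k=\hat q_k$ for all $k$. If $k$ were not active, we would get $w_k=0$ from $\hat q_k=0$, and then $I=0$ from \eqref{p2}. This would force $b_i<0$ for two active indices $i$, which is impossible. So all four indices are active, and $w$ is a coordinate system by \eqref{dw}.

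Exactly one $b_i$ is negative, say $b_1$. By \eqref{p2} we have $I>0$, and a homothety makes $I=1$. Then $w_j^2<1<w_1^2$ for $j\geq2$. Moreover $w_1<w_j$, because $s_{1j}>0$. Thus $w\in\Omega$. The formulas \eqref{model} follow, with $\ell=L/\sqrt\beta$, from $\sum1/b_i=0$, \eqref{p2} and \eqref{dw}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
By Lemmas \ref{le:zero} and \ref{le:one} we may assume that no $b_i$ vanishes and that at least two indices are active. Lemmas \ref{le:two} and \ref{le:block} then give $n\leq4$ and $\sum1/b_i=0$. By \eqref{gram},
$$\Big|\sum t_i\eta_i\Big|^2=\sum b_it_i^2\qquad\mbox{whenever}\quad\sum t_i=0.$$
Hence $\sum\eta_i/b_i=0$, and the codimension reduces to at most $n-2$.

If $n=3$, then $f$ is a minimal conformally flat hypersurface of $\Q^4(c)$ with three distinct principal curvatures. By Theorems 2 and 3 of \cite{rt}, recalled in the introduction, it is of type (iii) or (iv).

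Let $n=4$. The $b_i$ are distinct by \eqref{simple} and Lemma \ref{le:block}, so Proposition \ref{prop:four} applies, and we may take $f$ to have values in $\R^6$. Choose the signs of the $e_i$ so that $dw_i(e_i)>0$. By Proposition \ref{prop:str}, the Gauss and Weingarten formulas form a linear total differential system for $(f,f_*e_i,\eta_i)$. Its coefficients, and the Gram matrix of the vectors $f_*e_i,\eta_i$, are analytic functions on $\Omega$ that do not depend on $f$.

As $\Omega$ is convex, the solution continues analytically to all of $\Omega$, and it keeps the prescribed Gram matrix. Two solutions with the same Gram matrix differ by a rigid motion. Consequently, every immersion satisfying the hypotheses of Proposition \ref{prop:four} is, up to similarity, a restriction of one and the same analytic immersion $f_\Omega\colon\Omega\to\R^6$.

By Theorem \ref{thm:E6}, Lemma \ref{le:new} and the cases already treated, some piece of $\Sigma$ is such an immersion. So, after a similarity, $\Theta\circ f_\Omega$ vanishes on an open set, and hence on $\Omega$. Thus $f$ is of type (v). By analyticity, $f(M)$ lies in the corresponding copy of $\Sigma$.\qed

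\medskip
\noindent\emph{Proof of Corollary \ref{cor:generic}.}
We use the following fact, proved in \cite{dt} and recalled in the introduction of \cite{dov}. If a conformally flat submanifold $M^n\subset\R^{2n-2}$, $n\geq4$, has no multiple principal normal at a point, then its normal curvature vanishes at that point. The statement is conformally invariant, so it holds in $\Q^{2n-2}(c)$.

The points without multiple principal normals form an open set, and we apply Theorem \ref{thm:main} there. Types (i) and (ii) have multiple principal normals. A toroidal catenoid of codimension $n-2$ is a generalized cone, by Section \ref{sub:tor}.\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:complete}.}
A local isometry from an open subset of a simply connected analytic Riemannian manifold into a complete analytic one extends to the whole manifold \cite[Ch.~VI, Theorem 6.3]{kn}. It therefore suffices to rule out the cone and $(\Omega,ds^2)$ by finding curves of finite length along which the scalar curvature is unbounded. In the cone, take a ray running into the vertex.

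In $\Omega$ the scalar curvature is $-3\beta/4$. Let $w_2=w_3=w_4=0$ and $w_1\to-\infty$. Then $\ell=-9w_1/8$, and both $\beta$ and $|b_1|$ are constant multiples of $|w_1|^{2/3}$. The length element is comparable to $|w_1|^{-4/3}|dw_1|$, which is integrable.

The remaining examples are complete. By the same extension theorem and analyticity, $f(M)$ is the whole of one of them.\qed

\begin{thebibliography}{99}
\bibitem{be} P. Baird and J. Eells, \emph{A conservation law for harmonic maps}, Lecture Notes in Math. 894, Springer, 1981, 1--25.
\bibitem{bl} D. E. Blair, \emph{On a generalization of the catenoid}, Canad. J. Math. 27 (1975), 231--236.
\bibitem{dcd} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983), 685--709.
\bibitem{ca} \'E. Cartan, \emph{La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\geq5$ dimensions}, Bull. Soc. Math. France 45 (1917), 57--121.
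\bibitem{cs} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, Springer, 1988.
\bibitem{dov} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Conformally flat submanifolds with flat normal bundle}, arXiv:1810.06968.
\bibitem{dt} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Springer, 2019.
\bibitem{di} A. C. Dixon, \emph{On the doubly periodic functions arising out of the curve $x^3+y^3-3\alpha xy=1$}, Quart. J. Pure Appl. Math. 24 (1890), 167--233.
\bibitem{dot} N. Donaldson and C.-L. Terng, \emph{Conformally flat submanifolds in spheres and integrable systems}, arXiv:0803.2754.
\bibitem{hj} U. Hertrich-Jeromin, \emph{On conformally flat hypersurfaces and Guichard's nets}, Beitr\"age Algebra Geom. 35 (1994), 315--331.
\bibitem{ht} J. Hoppe and V. G. Tkachev, \emph{New construction techniques for minimal surfaces}, arXiv:1708.05397.
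\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.
\bibitem{mo1} J. D. Moore, \emph{Isometric immersions of space forms in space forms}, Pacific J. Math. 40 (1972), 157--166.
\bibitem{mo2} J. D. Moore, \emph{Conformally flat submanifolds of Euclidean space}, Math. Ann. 225 (1977), 89--97.
\bibitem{rt} C. do Rei Filho and R. Tojeiro, \emph{Minimal conformally flat hypersurfaces}, arXiv:1706.02394.
\bibitem{tk} V. G. Tkachev, \emph{A periodic minimal hypersurface in Euclidean 4-space with Clifford cone singularities}, arXiv:2610.37453.
\end{thebibliography}
\end{document}
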